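\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}
\title{Minimum degree conditions for disjoint stars in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k,t\ge 2$ be integers and let $G$ be a graph of order $n$ with minimum degree at least $k+t-1$. Ota conjectured in 2001 that $G$ contains $k$ disjoint copies of $K_{1,t}$ whenever $n\ge (t+1)k+t^2-t$. We disprove this conjecture for every large $t$. On the other hand, we show that $n\ge (t+1)k+t^2-1$ always suffices, which improves Chiba's bound $(t+1)k+\frac{11}{6}t^2$ and gives the optimal coefficient of $t^2$. We also prove that the conjecture holds as stated when $k\le t+2$ and when $k$ is sufficiently large in terms of $t$.
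\end{abstract}

\maketitle

\section{Introduction}

All graphs are finite and simple, and $t\ge2$ is an integer. A \emph{$t$-star} (in short, a \emph{star}) in a graph $G$ is a subgraph isomorphic to $K_{1,t}$. It has one \emph{center} and $t$ \emph{leaves}. A \emph{packing} is a family of pairwise vertex-disjoint $t$-stars, and it is \emph{perfect} if it covers $V(G)$. Let $\nu_t(G)$ be the largest number of stars in a packing of $G$, and let $\delta(G)$ be the minimum degree of $G$.

Minimum degree conditions that force many disjoint copies of a given graph go back to the theorem of Hajnal and Szemer\'edi \cite{HS} on cliques. Koml\'os \cite{Kom} found the asymptotically best condition for an arbitrary fixed graph. For stars one can ask for the exact condition, together with the smallest order of $G$ for which it is sufficient.

Two constructions limit what can be true. First, join $K_{k-1}$ completely to a $(t-1)$-regular graph. The resulting graph $G^1$ has minimum degree $k+t-2$, and each of its stars meets $K_{k-1}$. Hence we must assume $\delta(G)\ge k+t-1$ to obtain $k$ disjoint stars, however large $G$ is. Second, let $G^2$ be the disjoint union of $t$ cliques of orders $(t+1)a_i+t$, where $a_1+\dots+a_t=k-1$ and the $a_i$ are as equal as possible. Then
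\[
|V(G^2)|=(t+1)k+t^2-t-1\quad\text{and}\quad \nu_t(G^2)=k-1,
\]
while $\delta(G^2)\ge k+t-1$ for large $k$. Ota conjectured that one more vertex is always enough.

\begin{conjecture}\cite{Ota}\label{conj}
Let $k,t\ge2$. If $G$ is a graph of order $n\ge (t+1)k+t^2-t$ with $\delta(G)\ge k+t-1$, then $\nu_t(G)\ge k$.
\end{conjecture}

The conjecture is known for some small values of $t$; for example, the case $t=3$ is due to Egawa and Ota \cite{EO}. For general $t$, Ota \cite{Ota} and Fujita \cite{Fuj} proved it with $t^2-t$ replaced by $2t^2-O(t)$. To our knowledge, the best previous bound is the following one of Chiba.

\begin{theorem}\cite{Chi}\label{chiba}
Let $k\ge2$ and $t\ge4$. If $G$ is a graph of order $n\ge (t+1)k+\frac{11}{6}t^2$ with $\delta(G)\ge k+t-1$, then $\nu_t(G)\ge k$.
\end{theorem}

Our first result is that Conjecture~\ref{conj} is false.

\begin{theorem}\label{false}
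Suppose that $t\ge 7400$, or that $t\ge 426$ and $t\equiv1\pmod{85}$. Let $k=2t+2$ and $m=\lfloor (t-1)/85\rfloor\ge5$. There is a graph $G$ of order $(t+1)k+t^2-t+m-5$ with $\delta(G)\ge k+t-1$ and $\nu_t(G)<k$.
\end{theorem}

Nevertheless, the conjectured order is never too small by more than $t-1$. We derive this from an inequality that holds for graphs of every order.

\begin{theorem}\label{main}
Let $d\ge t\ge 2$ be integers. If $G$ is a graph of order $n$ with $\delta(G)\ge d$, then
\[
\nu_t(G)\ge (d-t+1)\cdot\min\left\{1,\ \frac{n}{(t+1)(d+1)}\right\}.
\]
\end{theorem}

Both terms of the minimum are sharp. The first is attained by large graphs $G^1$. The second is attained by at most $t+1$ disjoint copies of $K_{d+1}$ when $d+1\equiv t\pmod{t+1}$.

For $d=k+t-1$, Theorem~\ref{main} gives $\nu_t(G)>k-1$ as soon as
\[
n>\frac{(t+1)(k+t)(k-1)}{k}=(t+1)k+t^2-1-\frac{t(t+1)}{k}.
\]
Since $t(t+1)/k>t-1$ for $k\le t+2$, we obtain the following improvement of Theorem~\ref{chiba}.

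\begin{corollary}\label{cor}
Let $k,t\ge2$. If $G$ is a graph of order $n\ge (t+1)k+t^2-1$ with $\delta(G)\ge k+t-1$, then $\nu_t(G)\ge k$. Moreover, Conjecture~\ref{conj} holds for $k\le t+2$.
\end{corollary}

Thus the smallest quantity that can replace $t^2-t$ in Conjecture~\ref{conj} for all $k$ lies between $t^2-\frac{84}{85}t-O(1)$ and $t^2-1$. We do not determine it exactly. For large $k$, however, we show that $G^2$ gives the exact answer, so the conjecture fails for only finitely many $k$ when $t$ is fixed.

\begin{theorem}\label{large}
For every $t\ge2$ there is $k_0$ such that Conjecture~\ref{conj} holds for all $k\ge k_0$.
\end{theorem}

As is usual in this area (see, e.g., \cite{Ota}), we count the edges between a maximum packing and the uncovered vertices. A single star may receive too many of these edges for the count to work. We therefore average over \emph{all} maximum packings, and use a switching argument to match each surplus with a shortfall in another packing (see Lemma~\ref{key}). Theorem~\ref{large} combines this with the absorbing method of R\"odl, Ruci\'nski and Szemer\'edi \cite{RRS}. There we borrow the idea of reachability from Lo and Markstr\"om \cite{LM}, and that of tracking index vectors with respect to a partition from Keevash and Mycroft \cite{KM} and Han \cite{Han}. We prove the versions that we need.

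Section 2 states Lemma~\ref{key}, outlines the longer arguments, and contains the short proofs of Theorems~\ref{false} and~\ref{main}. Lemma~\ref{key} is proved in Section 3 and Theorem~\ref{large} in Section 4.

\medskip
\noindent{\bf Notation.}
For a vertex $v$ and a vertex set $A$, let $N(v)$ be the neighborhood of $v$ in $G$ and let $\deg(v,A)=|N(v)\cap A|$. For a packing $M$, let $V(M)$ be the set of covered vertices and $U(M)=V(G)\setminus V(M)$. We say that $M$ \emph{misses} the vertices of $U(M)$. A packing is \emph{maximum} if it has $\nu_t(G)$ stars. Throughout, $T=t(t+1)$.

\section{Outline of the proofs and preliminaries}

Both positive results rest on the following lemma.

\begin{lemma}\label{key}
Let $G$ be a graph of order $n$ with $\delta(G)\ge d$, and let $s=\nu_t(G)$ and $N=n-(t+1)s$. Then $G$ has a maximum packing $M$ such that
\begin{equation}\label{eq:key}
N(d-t+1)\le bN+(s-b)T,
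\end{equation}
where $b$ is the number of stars of $M$ that contain a vertex with more than $T$ neighbors in $U(M)$.
\end{lemma}

To prove it, we sort the stars of a maximum packing into three types. In a \emph{large} star one vertex has so many uncovered neighbors that the other $t$ vertices can be treated as uncovered. In a \emph{small} star every vertex has at most $t$ uncovered neighbors. The remaining stars are the troublesome ones. Such a star can be recentered at a leaf in many ways, and each of these moves can be undone in only one way once the old center is known. This makes such stars harmless on average.

In the proof of Theorem~\ref{large}, Lemma~\ref{key} shows that after deleting any small set we can still cover all but $2T$ vertices. We split almost all of $V(G)$ into at most $t+1$ classes, within which vertices are interchangeable, and reduce the number of uncovered vertices to at most $t$ per class. This suffices unless there are exactly $t+1$ classes. In that case one class is too small to contain a whole neighborhood, and the resulting edges yield one more star.

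\begin{proof}[Proof of Theorem~\ref{main}]
Apply Lemma~\ref{key}. If $N\ge T$, then the right-hand side of \eqref{eq:key} is at most $sN$, so $s\ge d-t+1$. If $N<T$, then $b=0$ and \eqref{eq:key} reads
\[
\big(n-(t+1)s\big)(d-t+1)\le st(t+1).
\]
This is equivalent to $n(d-t+1)\le s(t+1)(d+1)$.
\end{proof}

The counterexample replaces one clique of $G^2$ by a dense graph that no four vertices dominate.

\begin{proof}[Proof of Theorem~\ref{false}]
Let $P$ be the set of the $341$ one-dimensional subspaces of $\mathbb F_4^5$. Write $p\perp q$ if $p,q\in P$ are orthogonal under the bilinear form $\sum_{i} x_iy_i$. Every member of $P$ is orthogonal to exactly $(4^4-1)/3=85$ members, possibly including itself. Any four members are orthogonal to a common member.

Write $t=85m+e$ with $1\le e\le85$. Take disjoint sets $Z_p$, $p\in P$, of which $4e-1\le 339$ have size $m+1$ and the others have size $m$. Define a graph $J$ on their union by joining distinct vertices $u\in Z_p$ and $v\in Z_q$ unless $p\perp q$ (we allow $p=q$). Then $|V(J)|=341m+4e-1=4t-1+m$, and
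\begin{align*}
\delta(J)&\ge 4t-2+m-85m-\min\{85,4e-1\}\\
&=3t+1+\big(m+e-3-\min\{85,4e-1\}\big)\ \ge\ 3t+1,
\end{align*}
because our assumption implies that $m\ge87$, or $e=1$ and $m\ge5$.

Given any four vertices of $J$, some set $Z_q$ contains no neighbor of any of them. So these vertices have at most $|V(J)|-m=4t-1$ neighbors in total, and they cannot be the centers of four disjoint stars. Hence $\nu_t(J)\le3$.

Let $G$ be the disjoint union of $J$ and $t-1$ copies of $K_{3t+2}$. Then $\delta(G)=3t+1=k+t-1$ and $\nu_t(G)\le 3+2(t-1)=k-1$. Finally,
\[
|V(G)|=(t-1)(3t+2)+4t-1+m=(t+1)k+t^2-t+m-5.\qedhere
\]
\end{proof}

\section{Proof of Lemma \ref{key}}

Let $M$ be an arbitrary maximum packing and let $U=U(M)$, so that $|U|=N$.

\begin{claim}\label{center}
If a leaf of a star $Q\in M$ has more than $t$ neighbors in $U$, then the center of $Q$ has none.
\end{claim}

\begin{proof}
Let $\ell$ be such a leaf, and suppose that the center has a neighbor $u\in U$. Replace $\ell$ by $u$ in $Q$, and add a star with center $\ell$ and leaves in $U\setminus\{u\}$. This packing is larger than $M$, a contradiction.
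\end{proof}

Call a star $Q\in M$
\begin{itemize}
\item \emph{large} if its center has more than $t$ neighbors in $U$, or one of its leaves has more than $t^2$ neighbors in $U$;
\item \emph{small} if each of its vertices has at most $t$ neighbors in $U$;
\item \emph{medium} otherwise.
\end{itemize}
In each large star we fix a vertex that witnesses the definition and call it the \emph{hub}. The other $t$ vertices of that star are \emph{spare}. In a medium star every leaf has at most $t^2$ neighbors in $U$ and some leaf has more than $t$. By Claim~\ref{center}, the center of a medium star has no neighbor in $U$.

\begin{claim}\label{spare}
Every $u\in U$ has at most $t-1$ neighbors that are spare or belong to $U$.
\end{claim}

\begin{proof}
Otherwise there is a star $S$ with center $u$ whose leaves are spare or belong to $U$. Suppose that $j_1$ of its leaves lie in large stars whose hub is the center, and $j_2$ lie in large stars whose hub is a leaf. Then $S$ uses $t+1-j_1-j_2$ vertices of $U$. We repair the stars of $M$ that meet $S$.

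First replace each of the $j_1$ leaves, in its old star, by an unused neighbor of the hub in $U$. At the end of this step at most $t+1$ vertices of $U$ are in use, so it can be done greedily. Next, at most $j_2$ stars whose hub is a leaf meet $S$. Replace each of them by a star centered at its hub with $t$ unused leaves in $U$. At the end of this step at most $t+1-j_2+tj_2\le t^2+1$ vertices of $U$ are in use, so it can also be done greedily. Adding $S$ now gives $s+1$ disjoint stars, a contradiction.
\end{proof}

For a large star $Q\in M$ with hub $h$, define
\[
\lambda(M,Q)=\deg(h,U)\quad\text{and}\quad \mu(M,Q)=\min\{\deg(h,U),T\}.
\]
For every other star $Q\in M$, define $\lambda(M,Q)=\mu(M,Q)=\sum_{v\in V(Q)}\deg(v,U)$. We have $\lambda(M,Q)>\mu(M,Q)$ only if $Q$ has a hub with more than $T$ neighbors in $U$, and then the difference is at most $N-T$. Summing degrees over $U$ and using Claim~\ref{spare}, we obtain
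\[
N(d-t+1)\le\sum_{Q\in M}\lambda(M,Q)\le b(N-T)+\sum_{Q\in M}\mu(M,Q).
\]
It is therefore enough to find a maximum packing $M$ with
\begin{equation}\label{eq:mu}
\sum_{Q\in M}\big(\mu(M,Q)-T\big)\le0.
\end{equation}

Let $Q\in M$ be a medium star with center $c$ and leaf set $L$. A \emph{switch from $(M,Q)$} is a choice of a leaf $\ell\in L$ with $\deg(\ell,U)>t$ and a set $R\subseteq N(\ell)\cap U$ of size $t-1$. Let $Q'$ be the star with center $\ell$ and leaf set $R\cup\{c\}$, and let $M'=(M\setminus\{Q\})\cup\{Q'\}$. We say that the switch goes \emph{to $(M',Q')$}. The packing $M'$ is again maximum, and it misses
\[
U'=(U\setminus R)\cup(L\setminus\{\ell\}).
\]
Since $c$ has no neighbor in $U$ and $t<\deg(\ell,U)\le t^2$, we have
\begin{equation}\label{eq:switch}
N(c)\cap U'=L\setminus\{\ell\}\qquad\text{and}\qquad 2\le \deg(\ell,U')\le t^2.
\end{equation}
For every maximum packing $M$ and every $Q\in M$, let $\operatorname{out}(M,Q)$ and $\operatorname{in}(M,Q)$ be the numbers of switches from and to $(M,Q)$, respectively.

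\begin{claim}\label{flow}
We always have $\mu(M,Q)-T\le \operatorname{out}(M,Q)-\operatorname{in}(M,Q)$.
\end{claim}

\begin{proof}
We distinguish two cases.

\smallskip
\noindent{\bf Case 1.} No switch goes to the pair under consideration.

If $Q$ is large or small, then $\mu(M,Q)\le T$ and we are done. Suppose that $Q$ is medium. A leaf with $a>t$ neighbors in $U$ gives $\binom{a}{t-1}\ge a$ switches. Every other vertex of $Q$ has at most $t$ neighbors in $U$. Hence $\mu(M,Q)\le \operatorname{out}(M,Q)+T$.

\smallskip
\noindent{\bf Case 2.} Some switch goes to the pair under consideration.

Denote the pair by $(M',Q')$, the center of $Q'$ by $\ell$, and $U(M')$ by $U'$. A switch to $(M',Q')$ is determined by its old center $c$. Indeed, $R$ consists of the leaves of $Q'$ other than $c$, and \eqref{eq:switch} determines $L$, and hence $Q$ and $M$. Consequently $\operatorname{in}(M',Q')$ is at most the number of leaves of $Q'$ with exactly $t-1$ neighbors in $U'$.

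By \eqref{eq:switch} and Claim~\ref{center}, every leaf of $Q'$ has at most $t$ neighbors in $U'$. So $Q'$ is either small or large with hub $\ell$. If it is small, the previous paragraph gives $\mu(M',Q')\le T-\operatorname{in}(M',Q')$. If it is large, then \eqref{eq:switch} gives
\[
\mu(M',Q')\le t^2=T-t\le T-\operatorname{in}(M',Q').\qedhere
\]
\end{proof}

Sum the inequality of Claim~\ref{flow} over all maximum packings $M$ and all $Q\in M$. Each switch is counted once with each sign, so the right-hand sides add up to zero. Thus some $M$ satisfies \eqref{eq:mu}, and the lemma follows.\qed

\section{Proof of Theorem \ref{large}}

Fix $t$, let $k$ be sufficiently large, and put $d=k+t-1$. Implicit constants depend only on $t$. Suppose that $G=(V,E)$ is a counterexample of order $n$. By Corollary~\ref{cor},
\begin{equation}\label{eq:n}
(t+1)k+t^2-t\le n<(t+1)d.
\end{equation}
A packing that misses at most $t^2$ vertices has more than $k-1$ stars. Hence
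\begin{equation}\label{eq:miss}
\text{every packing of $G$ misses at least $t^2+1$ vertices.}
\end{equation}

\begin{claim}\label{cover}
If $R\subseteq V$ and $|R|\le n^{1/3}$, then $G-R$ has a packing that misses at most $2T$ of its vertices.
\end{claim}

\begin{proof}
Apply Lemma~\ref{key} to $G-R$, whose minimum degree is at least $d-|R|$, and suppose that $N>2T$. Since $s<k$, we get $N(k-|R|)\le (b+k)N/2$. Therefore $k-2|R|\le b<k$. In each of the $b$ stars counted in the lemma, choose a vertex with more than $T$ uncovered neighbors in $G-R$. Let $I$ consist of the other $tb$ vertices of these stars.

The graph $G[I]$ contains no star. Indeed, such a star would meet at most $t+1$ stars of $M$. We could replace them by stars centered at their chosen vertices, using at most $T$ uncovered vertices as leaves, and so enlarge $M$. Thus every vertex of $I$ has at least $d-t+1=k$ neighbors in $V\setminus I$. As $|V\setminus I|=k+O(n^{1/3})$, there are $O(n^{4/3})$ non-edges between $I$ and $V\setminus I$.

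Let $Z=\{v\in V:\deg(v,I)\ge n^{2/3}\}$ and $Y=V\setminus Z$. Then $I\subseteq Y$, $|Y\setminus I|=O(n^{1/3})$ and $|Z|=k+O(n^{1/3})$. The count of non-edges and the bound $\delta(G)\ge d$ give, respectively:
\begin{itemize}
\item[(a)] all but $O(n^{1/3})$ vertices of $Z$ are adjacent to at least half of $Y$;
\item[(b)] every vertex of $Y$ is adjacent to all but $O(n^{2/3})$ vertices of $Z$.
\end{itemize}

We choose a packing $M_0$ of $r=O(n^{1/3})$ stars. If $|Z|\le k$, let $r=k-|Z|$. Then $\delta(G[Y])\ge r+t-1$, and Theorem~\ref{main} provides $r$ disjoint stars in $G[Y]$. If $|Z|>k$, let $r=\lfloor(|Z|-k)/(t-1)\rfloor$, and use (b) to choose $r$ disjoint stars with centers in $Y$ and leaves in $Z$. In both cases
\[
k-r\le |Z\setminus V(M_0)|\le k-r+t-2.
\]
Let $C\subseteq Z\setminus V(M_0)$ have size $k-r$, and let $Y'=Y\setminus V(M_0)$. By \eqref{eq:n},
\[
|Y'|\ge n-(t+1)r-(k-r+t-2)\ge t|C|.
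\]

Every nonempty $C'\subseteq C$ has at least $t|C'|$ neighbors in $Y'$. For $|C'|\le n^{1/2}$ this follows from the definition of $Z$, and for $n^{1/2}<|C'|\le n^{3/4}$ it follows from (a). For $|C'|>n^{3/4}$, every vertex of $Y'$ has a neighbor in $C'$ by (b). By Hall's theorem, the vertices of $C$ are the centers of disjoint stars with leaves in $Y'$. Together with $M_0$ they give $k$ disjoint stars, a contradiction.
\end{proof}

We next partition the vertices. Let $\Gamma$ be the graph on $V$ in which two vertices are adjacent if they have at least $\sqrt n$ common neighbors in $G$. It has no independent set of size $t+2$, because otherwise $n\ge(t+2)d-O(\sqrt n)$, contrary to \eqref{eq:n}. Hence every induced subgraph of $\Gamma$ has at most $t+1$ components, and each of them has diameter at most $2t+1$.

For $0\le j\le t+1$, let $q_j$ be the largest number of components of $\Gamma-X$ over all sets $X$ of size at most $(\log n)^{2j}$. Since $1\le q_0\le\dots\le q_{t+1}\le t+1$, there is $j\le t$ with $q_j=q_{j+1}=:q$. Put $L=(\log n)^{2j}$. Fix $X$ with $|X|\le L$ such that $\Gamma-X$ has $q$ components, and denote their vertex sets by $V_1,\dots,V_q$.

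Let $B_i=\{w\in V:\deg(w,V_i)\ge d/2\}$. For $v\in V_i$, the number of paths $vwy$ in $G$ with $y\notin V_i$ is at most $|X|n+n^{3/2}$. Each neighbor $w\notin B_i$ of $v$ is the middle vertex of more than $d/2$ of these paths. Therefore
\begin{equation}\label{eq:B}
\deg(v,B_i)\ge d-O(\sqrt n)\quad\text{for all }v\in V_i.
\end{equation}
In particular $B_i\neq\emptyset$, so $|V_i|\ge d/2$. Together with $q_j=q_{j+1}$, this shows that
\begin{equation}\label{eq:conn}
\Gamma[V_i\setminus W]\text{ is connected whenever $X\subseteq W$ and $|W|\le L\log^2 n$.}
\end{equation}

A \emph{slot for $V_i$} is a set $S\subseteq V$ such that $G[S\cup\{v\}]$ has a perfect packing for every $v\in V_i\setminus S$.

\begin{claim}\label{slot}
If $X\subseteq W$ and $|W|\le\frac12L\log^2n$, then each $V_i$ has a slot of size $O(\log n)$ that is disjoint from $W$.
\end{claim}

\begin{proof}
We choose $O(\log n)$ vertices in total, all distinct and outside $W$. By \eqref{eq:B}, a random vertex of $B_i\setminus W$ is adjacent to a given $v\in V_i$ with probability at least $1/(2t+2)$. By the union bound, there are $c_1,\dots,c_h\in B_i\setminus W$ with $h=O(\log n)$ such that every vertex of $V_i$ is adjacent to one of them. For $1\le a\le h$, take a star $Q_a$ with center $c_a$ and leaves in $V_i$, and let $\ell_a$ be one of its leaves. Take a further vertex $c_0\in B_i$, and neighbors $y_1,\dots,y_{t-1},m_1,\dots,m_h$ of $c_0$ in $V_i$.

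For each $a$ in turn, \eqref{eq:conn} gives a path $\ell_a=v_0,v_1,\dots,v_g=m_a$ in $\Gamma$ with $g\le 2t+1$ whose inner vertices are new. For $1\le f\le g$, choose a new common neighbor of $v_{f-1}$ and $v_f$ in $G$, together with $t-1$ new neighbors of it. These $t$ vertices form a star with either of $v_{f-1}$ and $v_f$. Let $S_a$ consist of these $gt$ vertices and the inner vertices of the path. Then both $S_a\cup\{\ell_a\}$ and $S_a\cup\{m_a\}$ span perfect packings.

Let $S$ be the set of all chosen vertices, and let $v\in V_i\setminus S$ be adjacent to $c_a$, where $1\le a\le h$. Replace $\ell_a$ by $v$ in $Q_a$, pack $S_a\cup\{\ell_a\}$, and take the star with center $c_0$ and leaves $y_1,\dots,y_{t-1},m_a$. For every $a'\ne a$, keep $Q_{a'}$ and pack $S_{a'}\cup\{m_{a'}\}$. This is a perfect packing of $G[S\cup\{v\}]$.
\end{proof}

Write $i\sim j$ if at least $n^{7/4}$ edges of $G$ have one end in $V_i$ and the other in $V_j$ (we allow $i=j$). For every $i$ there is such a $j$, because $\Omega(n^2)$ edges meet $V_i$ and at most $Ln$ edges meet $X$. A star has \emph{type $(i,j)$} if its center lies in $V_i$ and its leaves lie in $V_j$. If $i\sim j$, then a star of type $(i,j)$ can be found outside any set of at most $\sqrt n$ vertices.

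\begin{claim}\label{cross}
Suppose that $q=t+1$. Then there are indices $\alpha,\beta,\gamma$ with $\alpha\ne\beta$ and $\gamma\sim\beta$, distinct vertices $u_1,\dots,u_t\in V_\alpha$, and not necessarily distinct vertices $z_1,\dots,z_t\notin\{u_1,\dots,u_t\}$, such that $u_az_a\in E$ and $\deg(z_a,V_\beta)\ge d/(t+2)$ for all $a$.
\end{claim}

\begin{proof}
Fix $v_i\in V_i$ for each $i$, and let $F_i=V\setminus\bigcup_{j\ne i}N(v_j)$. Vertices in different classes have fewer than $\sqrt n$ common neighbors. Hence $|F_i|\le n-td+O(\sqrt n)\le d+O(\sqrt n)$, and every $v\in V_i$ has $O(\sqrt n)$ neighbors outside $F_i$. As $\delta(G)\ge d$, the sets $N(v)$ and $F_i$ differ in $O(\sqrt n)$ vertices.

It follows that all but $O(\sqrt n)$ vertices of $F_i$ are adjacent to at least two thirds of $V_i$. Such vertices are pairwise adjacent in $\Gamma$, so those outside $X$ lie in a single class $V_{i^*}$. Thus
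\begin{equation}\label{eq:star}
\text{every vertex of $V_i$ has $O(\sqrt n)$ neighbors outside $V_{i^*}$.}
\end{equation}
In particular, $\Omega(n^2)$ edges join $V_i$ and $V_{i^*}$. This gives $i\sim i^*$ and, by \eqref{eq:star} for $i^*$, also $(i^*)^*=i$.

Add each $z\in X$ to a class $V_i$ such that $\deg(z,V_{i^*})\ge d/(t+2)$. We obtain a partition $V_1^+,\dots,V_{t+1}^+$ of $V$ in which every vertex of $V_i^+$ has at least $d/(t+2)$ neighbors in $V_{i^*}$. By \eqref{eq:n}, $|V_p^+|<d$ for some $p$, so every vertex has a neighbor outside $V_p^+$. Hence there is $r\ne p$ such that $\Omega(n)$ vertices of $V_{p^*}$ have a neighbor in $V_r^+$.

Choose $t$ of these vertices $u_1,\dots,u_t$, with respective neighbors $z_1,\dots,z_t\in V_r^+$. If $r\ne p^*$, then no $z_a$ belongs to $\{u_1,\dots,u_t\}$. If $r=p^*$, then $p^*\ne p$, and $G[V_{p^*}]$ has maximum degree $O(\sqrt n)$ by \eqref{eq:star}. In this case we choose $u_1,\dots,u_t$ pairwise non-adjacent, with the same effect. Now take $\alpha=p^*$, $\beta=r^*$ and $\gamma=r$.
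\end{proof}

We now reserve a small set $R$. Let $D=4T^2+1$. The vertices $u_a$ and $z_a$ below come from Claim~\ref{cross}, and are omitted if $q\le t$. Greedily choose the following stars, disjoint from each other and from $u_1,\dots,u_t$:
\begin{itemize}
\item[(i)] one star centered at each vertex of $X\cup\{z_1,\dots,z_t\}$, where the stars centered at the $z_a$ have all their leaves in $V_\beta$;
\item[(ii)] $2D$ stars of type $(i,j)$ for every ordered pair $(i,j)$ with $i\sim j$.
\end{itemize}
Let $M_1$ consist of the stars in (i) and $D$ stars of each type in (ii). Let $A$ consist of $u_1,\dots,u_t$ and the vertices of the remaining stars in (ii), so that $|A|=O(1)$. By Claim~\ref{slot}, we can choose $|A\cap V_i|$ slots for each $V_i$, disjoint from each other and from $V(M_1)\cup A$. Let $R$ be the union of $V(M_1)$, $A$ and all these slots. Then $|R|=O(L+\log n)$. By Claim~\ref{cover}, $G-R$ has a packing $M_2$ that covers all of its vertices except for a set $U$ of size at most $2T$.

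Call a vector $x=(x_1,\dots,x_q)$ of nonnegative integers \emph{attainable} if some packing of $G[V(M_1)\cup A]$ covers $X$ and misses exactly $|A\cap V_i|+x_i$ vertices of $(V(M_1)\cup A\cup U)\cap V_i$ for every $i$. Given such a packing, we can fill each slot with one of the missed vertices of the appropriate class and add $M_2$. The result is a packing of $G$ that misses $\sum_i x_i$ vertices. By \eqref{eq:miss},
\begin{equation}\label{eq:att}
x_1+\dots+x_q\ge t^2+1\quad\text{for every attainable }x.
\end{equation}

The packing $M_1$ attains the vector with entries $x_i=|U\cap V_i|$. As long as $x_i>t$ for some $i$, we choose $j\sim i$ and modify the current packing using the stars in (ii).
\begin{itemize}
\item If $j=i$ or $x_j\ge1$, we add a star of type $(j,i)$.
\item If $j\ne i$ and $x_j=0$, we add a star of type $(j,i)$ and remove one of type $(i,j)$. This changes $(x_i,x_j)$ from $(x_i,0)$ to $(x_i-t+1,\,t-1)$.
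\end{itemize}
Each step keeps $x$ nonnegative and decreases $\sum_i x_i^2$, which is initially at most $4T^2$. So there are fewer than $D$ steps, the required stars are always available, and an unused star of each type remains at the end. We arrive at an attainable $x$ with $x_i\le t$ for all $i$. By \eqref{eq:att}, we have $q=t+1$, $x_i\ge1$ for all $i$, and $x_\alpha+x_\beta\ge t+1$.

Let $g=t+1-x_\beta$ if $\gamma=\beta$, and let $g=t-x_\beta$ otherwise. Then $0\le g\le t$. For $a=1,\dots,g$, replace one of the original leaves of the star centered at $z_a$ by $u_a$. This decreases $x_\alpha$ by $g$ and increases $x_\beta$ by $g$. If $\gamma=\beta$, we now have $x_\alpha\ge0$ and $x_\beta=t+1$. If $\gamma\ne\beta$, all entries are still positive and $x_\beta=t$. In either case we can add a star of type $(\gamma,\beta)$ and keep $x$ nonnegative. The resulting vector is attainable, and its entries sum to at most $t(t+1)-(t+1)=t^2-1$. This contradicts \eqref{eq:att} and proves Theorem~\ref{large}.\qed

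\end{document}
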